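\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title[A direct proof of quasi-uniformity]{A Direct Proof of Quasi-uniformity
for Minimal Weighted Energy Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a compact set of positive measure in an $\alpha$-regular compact
metric space. Hardin, Saff, and Whitehouse showed that, for $s>\alpha$, the
$N$-point configurations minimizing a weighted Riesz $s$-energy on $K$ have a
mesh-separation ratio that is bounded in $N$. We give a short proof that
compares the mesh norm directly with the separation distance: one point of a
closest pair is moved to the center of a largest hole, and the potential there
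is estimated by counting. Neither a separation theorem nor a bound on the
minimal energy is needed, and $K$ is allowed to have measure zero. The
estimates of order $N^{-1/\alpha}$ from which quasi-uniformity was originally
deduced follow as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(A,m)$ is an infinite compact metric space, $B(x,r)$ is the closed
ball in $A$ of radius $r$ about $x$, and $K$ is an infinite compact subset of
$A$. A configuration $\omega_N=\{x_1,\ldots,x_N\}$ of $N\ge2$ distinct points of
$K$ has \emph{separation distance} and \emph{mesh norm}
\[
\delta(\omega_N):=\min_{i\ne j}m(x_i,x_j),\qquad
\rho(\omega_N,K):=\max_{y\in K}\min_{1\le j\le N}m(y,x_j).
\]
Both are positive, and their quotient
\[
\gamma(\omega_N,K):=\rho(\omega_N,K)/\delta(\omega_N)
\]
is the \emph{mesh-separation ratio}. A sequence $\{\omega_N\}_{N=2}^\infty$ is
\emph{quasi-uniform on $K$} if $\sup_N\gamma(\omega_N,K)<\infty$. Such sequences
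are sought in scattered data interpolation, where small holes give accuracy and
good separation gives stability.

One way to produce them is to minimize an energy. In the terminology of
\cite{HSW}, an \emph{SLP weight on $K$} is a symmetric, lower semi-continuous
function $w:K\times K\to[0,\infty)$ with $w(x,x)>0$ for all $x\in K$. For $s>0$,
the \emph{$(s,w)$-energy} of $\omega_N$ is
\[
E_s^w(\omega_N):=\sum_{i\ne j}\frac{w(x_i,x_j)}{m(x_i,x_j)^s}.
\]
By compactness and lower semi-continuity, it attains its minimum over the
$N$-point subsets of $K$. Any subset $\omega_N^*$ at which it does so is an
\emph{$N$-point $(s,w)$-energy minimizing configuration on $K$}. On rectifiable
sets, the weight can be used to prescribe the limit distribution of these
configurations \cite{BHS08}.

The geometric hypothesis is the following. For $\alpha>0$, the space $A$ is
\emph{$\alpha$-regular} with respect to a Borel measure $\mu$ if there are
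positive finite constants $c_0$ and $C_0$ such that
\begin{equation}\label{reg}
c_0^{-1}r^\alpha\le\mu(B(x,r))\le C_0r^\alpha
\qquad(x\in A,\ 0<r\le\diam(A)).
\end{equation}

The main theorem of Hardin, Saff, and Whitehouse \cite[Theorem~5]{HSW} states
that if $A$ is $\alpha$-regular, $\mu(K)>0$, $w$ is a bounded SLP weight, and
$s>\alpha$, then $\{\omega_N^*\}_{N=2}^\infty$ is quasi-uniform on $K$. Their
proof compares $\delta$ and $\rho$ separately with $N^{-1/\alpha}$. An averaging
argument first gives $\delta\ge cN^{-1/\alpha}$. Next, $w$ is extended to $A$,
and the minimal energy is shown to be at least $cN^{1+s/\alpha}$. This is
converted into a lower bound for the potential of $\omega_N^*$ on $K$. Finally,
the separation estimate is used to bound the potential from above at the center
of a largest hole, which yields $\rho\le CN^{-1/\alpha}$.

The purpose of this paper is to show that only the last of these estimates is
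needed, provided that it is made at the scale $\delta$ of the configuration
itself. At the center of a largest hole, the potential of any configuration
with $\rho\ge\delta$ is at most $C\delta^{-\alpha}\rho^{\alpha-s}$. For a
minimizer it is at least $c\delta^{-s}$, since otherwise a point of a closest
pair could be moved there to lower the energy. Hence $(\rho/\delta)^{s-\alpha}$
is bounded. This gives Theorem~\ref{main} below, whose proof uses no result from
the literature.

\section{Main Results}

We begin with the quasi-uniformity theorem.

\begin{theorem}\label{main}
Let $A$ be a compact metric space that is $\alpha$-regular with respect to
$\mu$, let $K\subset A$ be infinite and compact, and let $w$ be a bounded SLP
weight on $K$. If $s>\alpha$, then every $N$-point $(s,w)$-energy minimizing
configuration $\omega_N^*$ on $K$ satisfies
\[
\gamma(\omega_N^*,K)\le C_1\qquad(N\ge2),
\]
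where $C_1$, given in \eqref{C1}, does not depend on $N$. In particular,
$\{\omega_N^*\}_{N=2}^\infty$ is quasi-uniform on $K$.
\end{theorem}

By \eqref{reg}, single points have measure zero, so a set with $\mu(K)>0$ is
infinite. Theorem~\ref{main} therefore contains \cite[Theorem~5]{HSW} in full.
Positivity of $\mu(K)$ serves only to identify the common order of $\delta$ and
$\rho$.

\begin{corollary}\label{orders}
If, in Theorem~\ref{main}, $\mu(K)>0$, then for all $N\ge2$
\[
\delta(\omega_N^*)\ge\frac1{C_1}\left(\frac{\mu(K)}{C_0N}\right)^{1/\alpha},
\qquad
\rho(\omega_N^*,K)\le3C_1\left(\frac{c_0\,\mu(A)}{N}\right)^{1/\alpha}.
\]
\end{corollary}

Up to the values of the constants, the second inequality is
\cite[Theorem~3]{HSW}, and the first is \cite[Corollary~2]{HSW} for the sets
$K$ considered here. The separation results of \cite{HSW} also cover spaces that
satisfy only the upper bound in \eqref{reg}, as well as some unbounded weights.
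We do not recover those cases, which play no part in the quasi-uniformity
theorem.

For $w\equiv1$, the constant does not depend on $K$ and tends to $1$ as
$s\to\infty$.

\begin{corollary}\label{unweighted}
If, in Theorem~\ref{main}, $w\equiv1$, then
\begin{equation}\label{unw}
\gamma(\omega_N^*,K)\le
\left(\frac{4^\alpha c_0C_0\,s}{s-\alpha}\right)^{1/(s-\alpha)}
\qquad(N\ge2).
\end{equation}
Consequently, for fixed $N$, every cluster point $\nu_N\in K^N$ of such
configurations as $s\to\infty$ satisfies $\gamma(\nu_N,K)\le1$.
\end{corollary}

The last assertion sharpens the mesh ratio bound of \cite[Theorem~7]{HSW}. It
was proved for all compact metric spaces by Bondarenko, Hardin, and Saff
\cite[Theorem~3]{BoHS}. What \eqref{unw} adds is a bound for finite $s$ that is
uniform in $N$.

The proof of Theorem~\ref{main} uses the measure only to count points, and it
uses minimality only for one move. To record this, say that $K$ satisfies the
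\emph{$(M,\alpha)$-packing condition}, where $M\ge1$ and $\alpha>0$, if
\begin{equation}\label{packing}
|S\cap B(y,r)|\le M(r/t)^\alpha\qquad(y\in K,\ 0<t\le r)
\end{equation}
for every $S\subset K$ whose points are at mutual distances at least $t$. Here
$|\cdot|$ denotes cardinality. Call a sequence $a_1,a_2,\ldots$ in $K$
\emph{greedy} if, for each $k\ge2$, the point $a_k$ minimizes
$\sum_{j<k}w(x,a_j)\,m(x,a_j)^{-s}$ over
$x\in K\setminus\{a_1,\ldots,a_{k-1}\}$.

\begin{theorem}\label{general}
Let $K$ be an infinite compact metric space satisfying the $(M,\alpha)$-packing
condition, let $w$ be a bounded SLP weight on $K$, and let $s>\alpha$. Suppose
that $N\ge2$ and that either
\begin{enumerate}
\item[(a)] $E_s^w(\omega_N)$ cannot be lowered by replacing one point of
$\omega_N$ with a point of $K\setminus\omega_N$, or
\item[(b)] $\omega_N$ consists of the first $N$ terms of a greedy sequence.
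\end{enumerate}
Then $\gamma(\omega_N,K)\le C_1$, where $C_1$ is given by \eqref{C1} with this
value of $M$.
\end{theorem}

For example, comparing volumes shows that every subset of $\R^p$ satisfies the
$(3^p,p)$-packing condition. So for $s>p$ and $w\equiv1$, the minimizers on an
arbitrary infinite compact set in $\R^p$ have mesh-separation ratio at most
$(3^ps/(s-p))^{1/(s-p)}$. More generally, \eqref{packing} holds with some $M$
whenever $\alpha$ exceeds the Assouad dimension of $K$ (see
\cite[Chapter~10]{Hei} for this notion).

We close the section by describing the sources of the argument. Both of its
ingredients are known. What we have not found in the literature is their direct
combination.

The first ingredient is the move into a largest hole, and here the closest
earlier work is \cite{BoHS}. The proof of Theorem~1 there moves a point of a
closest pair into a hole of a best-packing configuration. The proof of
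Theorem~3 there moves a point of high energy and obtains
$\rho\le N^{2/s}\delta$ for unweighted minimizers on any compact metric space.
Our proof may be read as removing the dependence on $N$ from that inequality.
The use of one-point comparisons to prove separation is older; see Kuijlaars and
Saff \cite{KS}.

The second ingredient is the upper bound for the potential in a hole. With
$\delta$ replaced by a previously established lower bound $cN^{-1/\alpha}$, it
appears in the proof of \cite[Theorem~3]{HSW}, which builds on Damelin and
Maymeskul \cite{DM}. Related estimates based on counting points are used for
polarization problems in \cite[Section~2]{RSV} and \cite[Section~7.3]{ARVW}.

The later proofs of quasi-uniformity known to us also pass through the scale
$N^{-1/\alpha}$. This is the case for varying weights in \cite{BHS14}, and for
unweighted greedy points in Euclidean space in \cite[Corollary~3.2]{HRSV}, where
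a separation estimate and a lower bound for the energy are both used. Recently,
Emmerich and Atta \cite[Lemma~2 and Theorem~8]{EA} averaged one-point exchanges
over $2N$ auxiliary points and applied a packing count, also in doubling
metrics. The conclusion of that argument is a lower bound for the separation
distance; it does not estimate the mesh norm of the minimizer.

\section{Proofs}

We first fix the constants. There exist $\eta>0$ and $\kappa>0$ with
\begin{equation}\label{diag}
w(x,y)\ge\eta\qquad\text{whenever }x,y\in K\text{ and }m(x,y)\le\kappa.
\end{equation}
Otherwise, compactness would give pairs converging to some $(x,x)$ along which
$w\to0$, and lower semi-continuity would force $w(x,x)=0$. With
$M:=4^\alpha c_0C_0$ and $\|w\|_\infty:=\sup_{K\times K}w$, put
\begin{equation}\label{C1}
C_1:=\max\left\{\frac{\diam(K)}{\kappa},\
\left(\frac{sM\|w\|_\infty}{(s-\alpha)\,\eta}\right)^{1/(s-\alpha)}\right\}.
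\end{equation}
Since $M\ge1$ and $\|w\|_\infty\ge\eta$, we have $C_1\ge1$. Note also that the
upper bound in \eqref{reg} holds for all $r>0$, because
$B(x,r)=B(x,\diam(A))$ for $r\ge\diam(A)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\omega_N^*=\{x_1,\ldots,x_N\}$, $\delta=\delta(\omega_N^*)$, and
$\rho=\rho(\omega_N^*,K)$. If $\delta>\kappa$ or $\delta\ge\rho$, then
$\rho/\delta\le C_1$ at once, so assume $\delta\le\kappa$ and $\delta<\rho$.
Label the points so that $m(x_1,x_2)=\delta$, and choose $y\in K$ with
$\min_jm(y,x_j)=\rho$.

Replacing $x_1$ by $y$ does not lower the energy. Since $w$ is symmetric and
nonnegative, this and \eqref{diag} give
\begin{equation}\label{move}
\frac{\eta}{\delta^s}
\le\sum_{j=2}^N\frac{w(x_1,x_j)}{m(x_1,x_j)^s}
\le\sum_{j=2}^N\frac{w(y,x_j)}{m(y,x_j)^s}
\le\|w\|_\infty\sum_{j=1}^N\frac1{m(y,x_j)^s}.
\end{equation}

Let $n(r)$ be the number of points $x_j$ in $B(y,r)$, so that $n(r)=0$ for
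$r<\rho$. For $r\ge\rho$, the balls $B(x_j,\delta/3)$ about these points are
disjoint and lie in $B(y,4r/3)$. By \eqref{reg},
$n(r)\,c_0^{-1}(\delta/3)^\alpha\le C_0(4r/3)^\alpha$; that is,
\begin{equation}\label{count}
n(r)\le M(r/\delta)^\alpha\qquad(r\ge\rho).
\end{equation}
Summing the identity $t^{-s}=s\int_t^\infty r^{-s-1}\,dr$ over the values
$t=m(y,x_j)$, and using \eqref{count} and $s>\alpha$, we get
\begin{equation}\label{hole}
\sum_{j=1}^N\frac1{m(y,x_j)^s}
=s\int_\rho^\infty\frac{n(r)}{r^{s+1}}\,dr
\le\frac{sM}{s-\alpha}\,\delta^{-\alpha}\rho^{\alpha-s}.
\end{equation}
Together, \eqref{move} and \eqref{hole} yield
\[
\left(\frac\rho\delta\right)^{s-\alpha}
\le\frac{sM\|w\|_\infty}{(s-\alpha)\,\eta},
\]
and so $\rho/\delta\le C_1$.
\end{proof}

The main theorem is now proved. It remains to derive the supplementary
statements.

\begin{proof}[Proof of Corollary~\ref{orders}]
The $N$ balls $B(x_j,\rho)$ cover $K$, and the $N$ balls $B(x_j,\delta/3)$ are
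disjoint. Thus \eqref{reg} gives
\[
\mu(K)\le NC_0\rho^\alpha
\qquad\text{and}\qquad
Nc_0^{-1}(\delta/3)^\alpha\le\mu(A).
\]
Use $\rho\le C_1\delta$ in the first inequality and $\delta\ge\rho/C_1$ in the
second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{unweighted}]
Taking $\eta=1$ and $\kappa=\diam(K)$ in \eqref{C1} gives \eqref{unw}. The
right-hand side of \eqref{unw} tends to $1$ as $s\to\infty$, and $\delta(\cdot)$
and $\rho(\cdot,K)$ are continuous on $K^N$. Hence
$\rho(\nu_N,K)\le\delta(\nu_N)$. As $K$ is infinite, $\rho(\nu_N,K)>0$, so the
points of $\nu_N$ are distinct and $\gamma(\nu_N,K)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Define $\delta$, $\rho$, and $y$ for $\omega_N$ as in the proof of
Theorem~\ref{main}, and again assume $\delta\le\kappa$ and $\delta<\rho$.
Inequality \eqref{count} is \eqref{packing} with $S=\omega_N$ and $t=\delta$, so
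\eqref{hole} holds. In case (a), \eqref{move} holds as written. In case (b),
choose $i<k\le N$ with $m(a_i,a_k)=\delta$. Since $y\notin\omega_N$, the
definition of $a_k$ gives
\[
\frac\eta{\delta^s}
\le\sum_{j<k}\frac{w(a_k,a_j)}{m(a_k,a_j)^s}
\le\sum_{j<k}\frac{w(y,a_j)}{m(y,a_j)^s}
\le\|w\|_\infty\sum_{j=1}^N\frac1{m(y,a_j)^s},
\]
which takes the place of \eqref{move}. In both cases, \eqref{hole} now gives
$\rho/\delta\le C_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARVW}
A. Anderson, A. Reznikov, O. Vlasiuk, and E. White,
\emph{Polarization and covering on sets of low smoothness},
Adv. Math. \textbf{410} (2022); arXiv:2106.11956.

\bibitem{BoHS}
A. V. Bondarenko, D. P. Hardin, and E. B. Saff,
\emph{Mesh ratios for best-packing and limits of minimal energy configurations},
Acta Math. Hungar. \textbf{142} (2014), 118--131; arXiv:1212.6211.

\bibitem{BHS08}
S. V. Borodachov, D. P. Hardin, and E. B. Saff,
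\emph{Asymptotics for discrete weighted minimal Riesz energy problems on
rectifiable sets},
Trans. Amer. Math. Soc. \textbf{360} (2008), 1559--1580.

\bibitem{BHS14}
S. V. Borodachov, D. P. Hardin, and E. B. Saff,
\emph{Low complexity methods for discretizing manifolds via Riesz energy
minimization},
Found. Comput. Math. \textbf{14} (2014), 1173--1208; arXiv:1305.6337.

\bibitem{DM}
S. B. Damelin and V. Maymeskul,
\emph{On point energies, separation radius and mesh norm for $s$-extremal
configurations on compact sets in $\R^n$},
J. Complexity \textbf{21} (2005), 845--863.

\bibitem{EA}
M. Emmerich and S. Atta,
\emph{Parameterized complexity and geometric approximation of Riesz energy
subset selection},
preprint (2026), arXiv:2611.13600.

\bibitem{HRSV}
D. P. Hardin, A. Reznikov, E. B. Saff, and A. Volberg,
\emph{Local properties of Riesz minimal energy configurations and equilibrium
measures},
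Int. Math. Res. Not. IMRN (2019), 5066--5086; arXiv:1707.03926.

\bibitem{HSW}
D. P. Hardin, E. B. Saff, and J. T. Whitehouse,
\emph{Quasi-uniformity of minimal weighted energy points on compact metric
spaces},
J. Complexity \textbf{28} (2012), 177--191; arXiv:1104.2911.

\bibitem{Hei}
J. Heinonen,
\emph{Lectures on Analysis on Metric Spaces},
Springer, New York, 2001.

\bibitem{KS}
A. B. J. Kuijlaars and E. B. Saff,
\emph{Asymptotics for minimal discrete energy on the sphere},
Trans. Amer. Math. Soc. \textbf{350} (1998), 523--538.

\bibitem{RSV}
A. Reznikov, E. B. Saff, and A. Volberg,
\emph{Covering and separation of Chebyshev points for non-integrable Riesz
potentials},
J. Complexity \textbf{46} (2018), 19--44; arXiv:1703.00106.

\end{thebibliography}

\end{document}
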